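# A short proof of the cubic bound for the integer Hermite normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birmpilis, Labahn and Storjohann showed that the Hermite form of a nonsingular $n\times n$ integer matrix $A$ can be computed by a Las Vegas algorithm in $O(n^3(\log n+\log\|A\|)^2(\log n)^2)$ bit operations with standard arithmetic. Their proof starts from a Smith massager, supplied by earlier work. We replace everything after that starting point by two double loops and three short lemmas. We also give a direct construction of the starting point. This makes the proof self-contained and saves a factor $\log n$.

## 1. Introduction

Let $A\in\mathbb Z^{n\times n}$ be nonsingular, with $n\ge2$. Write $\|\cdot\|$ for the largest absolute value of an entry, take logarithms to base 2, and put
$$\beta=\lceil\log(n\|A\|)\rceil .$$

A lattice of rank $n$ in $\mathbb Z^{1\times n}$ has a unique *Hermite basis*: the rows of an upper triangular matrix $H$ with positive diagonal and $0\le H_{ij}<H_{jj}$ for $i<j$. The Hermite form of $A$ is the Hermite basis of its row lattice. A *Las Vegas* algorithm reports failure with probability at most $1/2$ and otherwise returns a correct answer.

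**Theorem 1.** *There is a Las Vegas algorithm that computes the Hermite form of $A$ in $O(n^3\beta^2\log n)$ bit operations, using standard integer and matrix multiplication.*

### Previous results

Kannan and Bachem [8] gave the first polynomial algorithm. Storjohann and Labahn [15] reached $(n^{\omega+1}\log\|A\|)^{1+o(1)}$, where $\omega$ is the exponent of matrix multiplication. I know of two proofs of a bound that is softly cubic or better.

* Birmpilis, Labahn and Storjohann [1] proved Theorem 1 with $(\log n)^2$ in place of $\log n$. This is their main theorem. They also obtained $(n^3\log\|A\|)^{1+o(1)}$ with fast integer multiplication. Their proof precomputes the diagonal of $H$ by an algorithm from [11], develops a duality between Hermite and Howell forms, and adapts Howell's algorithm [7]. It also needs a special matrix–vector product with two auxiliary moduli.
* Labahn and Storjohann [9] reached $(n^\omega\log\|A\|)^{1+o(1)}$ in 2026. They use a recursion with repeated massager computations, Howell forms, slicing and partial linearization. That subcubic bound is not reproved here.

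Both proofs import the Smith massager algorithm of [2, 3].

### The proof in two steps

**Proposition 2.** *A Las Vegas algorithm computes, in $O(n^3\beta^2\log n)$ bit operations, integers $s_1,\dots,s_r\ge2$ and columns $w_1,\dots,w_r\in[0,1)^n$ such that:*

* *$r\le n$, $\ s_1\cdots s_r\le2^{n\beta}$, and each $s_kw_k$ is integral;*
* *an integer row $v$ lies in the row lattice of $A$ if and only if $vw_k\in\mathbb Z$ for all $k$.*

**Proposition 3.** *Let $G=\mathbb Z/s_1\times\dots\times\mathbb Z/s_r$, with $r\le n$ and all $s_k\ge2$. Let $L\ge\max(2,\log|G|)$ be an integer. Given $g_1,\dots,g_n\in G$, the Hermite basis of*
$$\Lambda=\Big\{v\in\mathbb Z^{1\times n}:\ \sum_i v_ig_i=0\Big\}$$
*can be computed deterministically in $O(nL^2+n^2L\log L)$ bit operations.*

*Proof of Theorem 1.* Apply Proposition 2, and let the $k$th coordinate of $g_i$ be the $i$th entry of $s_kw_k$. Then $\Lambda$ is the row lattice of $A$. Apply Proposition 3 with $L=n\beta$. Since $\log L=O(\beta)$, this second step costs $O(n^3\beta^2)$. ∎

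With $(\log n)^2$ in place of $\log n$, Proposition 2 is the result that the earlier proofs import [3, Theorems 4 and 19]. There $s_1\mid\dots\mid s_r$ are the nontrivial invariant factors of $A$, and the $s_kw_k$ are the corresponding columns of a reduced Smith massager.

### What is new

The main contribution is the proof of Proposition 3 in Section 2, which replaces Sections 3–10 of [1]. **A reader who grants the same import as [1] and [9] needs only Section 2 to obtain the main theorem of [1].**

I keep the plan of [1]: triangularize in the dual, then recover $H$ column by column. Two observations remove the machinery.

1. If the dual generators are eliminated in their natural order, every value comes with a small denominator known in advance. So the diagonal of $H$ need not be precomputed, and each elimination step is one extended gcd.
2. A value with a known small denominator can be found by adding short blocks of binary digits and rounding. So no auxiliary modulus is needed.

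Section 3 proves Proposition 2 directly, by combining known techniques credited there. Theorem 1 therefore rests only on textbook facts. Section 4 recovers the fast-multiplication variant of [1].

### Cost model

We count bit operations, with random access to stored data. Multiplication and the extended Euclidean algorithm on integers of $a$ and $b$ bits cost $O(ab)$. So does a division with an $a$-bit quotient and a $b$-bit divisor [6]. Bézout coefficients are bounded in absolute value by the larger input. We write $\{\cdot\}$ for the fractional part, taken entrywise.

## 2. Proof of Proposition 3

Store $x\in G$ by its coordinates $x(k)\in[0,s_k)$. They occupy $\sum_k\lceil\log s_k\rceil\le2L$ bits. Let $e_1,\dots,e_r$ be the standard generators, and define the symmetric pairing
$$\langle x,y\rangle=\sum_k\frac{x(k)\,y(k)}{s_k}\ \in\ \mathbb Q/\mathbb Z .$$

Every character of $G$ has the form $\langle\cdot,y\rangle$, and the characters of a finite abelian group separate its points. Applying this to quotients of $G$ gives the usual duality:

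**(D)** If $F$ is a subgroup and $x\notin F$, then some $y$ has $\langle F,y\rangle=0$ and $\langle x,y\rangle\ne0$.

When $q\langle x,y\rangle=0$, let $[x,y]_q$ denote the integer $a\in[0,q)$ with $\langle x,y\rangle=a/q$.

### Evaluating the pairing

**Lemma 4.** *Fix $y\in G$. After a precomputation of cost $O(L^2)$, any defined value $[x,y]_q$ with $q\le4^L$ can be computed at cost $O(L\log(qL))$.*

*Proof.* Expand the coordinates of $x$ in binary. Modulo 1, $\langle x,y\rangle$ equals
$$\sigma=\sum\{2^t\,y(k)/s_k\},$$
summed over the at most $2L$ pairs $(k,t)$ for which bit $t$ of $x(k)$ is 1.

Truncate each term to $P=\lceil\log(4qL)\rceil$ binary places, and call the resulting sum $\sigma'$. Then $|\sigma-\sigma'|<2L\cdot2^{-P}\le1/(2q)$. Since $q\sigma$ is an integer, it is the integer nearest to $q\sigma'$. Its residue modulo $q$ is $[x,y]_q$.

The truncated term consists of digits $t+1,\dots,t+P$ of the binary expansion of $y(k)/s_k$, and $t+P=O(L)$. Precompute that many digits by long division, at total cost $\sum_kO(L\log s_k)=O(L^2)$. A query then reads and adds at most $2L$ numbers of $P$ bits, multiplies by $q$, and reduces modulo $q$. This costs $O(LP+P^2)=O(LP)$. ∎

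### The algorithm

The triple assignment in Pass 1 is simultaneous.

```
Pass 1.  y_k := e_k  for k = 1, ..., r
         for j = n down to 1:
             h := 1;  z := 0
             for k = 1 to r:
                 a := [y_k, g_j]_{s_k h}
                 d := gcd(a, s_k) = λ a + μ s_k
                 (z, y_k, h) := (λ y_k + μ z, (s_k/d) y_k − (a/d) z, (s_k/d) h)
             h_j := h;  z_j := z

Pass 2.  H := 0
         for j = 1 to n:
             for i = 1 to j − 1:
                 H_ij := [−x_i, z_j]_{h_j};  x_i := x_i + H_ij g_j
             H_jj := h_j;  x_j := h_j g_j
```

For instance, take $G=\mathbb Z/16$ and $(g_1,\dots,g_4)=(1,4,4,8)$, an example from [1]. Pass 1 gives $(h_1,\dots,h_4)=(4,1,2,2)$ and $(z_1,\dots,z_4)=(4,0,2,1)$. Pass 2 gives the rows $(4,0,1,1)$, $(0,1,1,1)$, $(0,0,2,1)$, $(0,0,0,2)$.

### Correctness

Let $G_j$ be the subgroup generated by $g_j,\dots,g_n$, with $G_{n+1}=0$. Let $K_j=\{y\in G:\langle G_{j+1},y\rangle=0\}$.

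**Lemma 5.** *Every bracket in Pass 1 is defined, and for every $j$,*
$$z_j\in K_j,\qquad\langle g_j,z_j\rangle=1/h_j,\qquad h_j\langle g_j,K_j\rangle=0 .$$

*Proof.* Let $E_k$ be generated by $e_1,\dots,e_k$, so that $s_kE_k\subseteq E_{k-1}$. We claim that at the start of round $j$,
$$y_1,\dots,y_k\ \text{ generate }\ K_j\cap E_k\quad\text{for every }k.\tag{1}$$
This holds for $j=n$, because $K_n=G$.

Assume (1) for $j$, and put $F_k=K_j\cap E_k$ and $\varphi=\langle g_j,\cdot\rangle$. We show by induction that after $k$ steps of the inner loop:

* (a) $z\in F_k$, $\ \varphi(z)=1/h$, and $h\varphi(F_k)=0$;
* (b) the updated $y_1,\dots,y_k$ generate $F_k\cap\ker\varphi$.

Both are trivial for $k=0$. In step $k$, write $y$ for the old $y_k$ and use primes for new values. By (1), $F_k=F_{k-1}+\mathbb Zy$ and $s_ky\in F_{k-1}$. Hence (a) for $k-1$ gives $s_kh\,\varphi(y)=0$. So the bracket is defined, and
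$$\varphi(y)=\frac a{s_kh},\qquad\varphi(z)=\frac{s_k}{s_kh}.$$

Thus $z',y'\in F_k$ satisfy $\varphi(z')=d/(s_kh)=1/h'$ and $\varphi(y')=0$. Also $h\mid h'$, and $h'\varphi(y)=a/d=0$ in $\mathbb Q/\mathbb Z$. This proves (a).

For (b), suppose $\varphi(x+cy)=0$ with $x\in F_{k-1}$. Multiplying by $h$ gives $s_k\mid ca$, so $s_k/d$ divides $c$. Subtracting a multiple of $y'$ therefore moves $x+cy$ into $F_{k-1}\cap\ker\varphi$. This proves (b).

Now (a) for $k=r$ is the assertion about $h_j$ and $z_j$, and (b) for all $k$ is (1) for $j-1$. ∎

**Lemma 6.** *Every bracket in Pass 2 is defined, $H$ is the Hermite basis of $\Lambda$, and $h_1\cdots h_n\le|G|$.*

*Proof.* By Lemma 5 and (D), $h_jg_j\in G_{j+1}$. If $x\in cg_j+G_{j+1}$, then $\langle x,z_j\rangle=c/h_j$. Hence
$$\langle\cdot,z_j\rangle\ \text{ maps }G_j\text{ onto }\tfrac1{h_j}\mathbb Z/\mathbb Z,\ \text{ with kernel }G_{j+1}.\tag{2}$$
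In particular $h_1\cdots h_n=|G_1|\le|G|$.

We show by induction that $x_1,\dots,x_j\in G_{j+1}$ after round $j$. For $i<j$ the round starts with $x_i\in G_j$, so the bracket is defined by (2). The choice of $H_{ij}$ makes $\langle x_i+H_{ij}g_j,z_j\rangle=0$, so the new $x_i$ lies in $G_{j+1}$. So does $x_j=h_jg_j$.

At the end, $\sum_jH_{ij}g_j=x_i\in G_{n+1}=0$. Thus the rows of $H$ lie in $\Lambda$.

Conversely, let $v\in\Lambda$ have first nonzero entry $v_i$. Pairing $\sum_jv_jg_j=0$ with $z_i$ gives $h_i\mid v_i$, so a multiple of row $i$ clears that entry. Repeating this reduces $v$ to zero. Hence the rows generate $\Lambda$. By construction $H$ is upper triangular, with $0\le H_{ij}<h_j=H_{jj}$ for $i<j$. ∎

### Cost

The second argument of the bracket is fixed during each round. So there are $2n$ precomputations, of total cost $O(nL^2)$.

Put $q=s_kh_j$ for step $(j,k)$ of Pass 1, and $q=h_j$ for the steps in round $j$ of Pass 2. Then $q\le4^L$. The modulus of the bracket and all multipliers in the step are at most $q$ in absolute value. The bracket, the gcd and the linear combinations in $G$ therefore each cost $O(L\log(qL))$.

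Since $\sum_k\log s_k\le L$ and $\sum_j\log h_j\le L$, the sum of $\log q$ over all steps is at most $3nL$. There are at most $2n^2$ steps, so the total cost is $O(nL^2+n^2L\log L)$. This proves Proposition 3. ∎

## 3. Proof of Proposition 2

Let $\Gamma=A^{-1}\mathbb Z^n/\mathbb Z^n$, a group of order $|\det A|$. An integer row $v$ lies in the row lattice of $A$ exactly when $vA^{-1}$ is integral, that is, when $vw\in\mathbb Z$ for all $w\in\Gamma$. So we need generators of $\Gamma$ with small denominators.

We split off one cyclic factor at a time, with decreasing precision, as in Storjohann's inversion algorithm [14]. Each factor is found from random elements, as in [5]. The cost in [14] depends on the condition number of $A$. We avoid this by first applying high-order lifting [13], in the squaring form of [10].

Put $N=2^\beta$. Then $n\le N$, $\ \beta+1\le N$, and $\|AY\|\le N\|Y\|$ for every $Y$. Hadamard's inequality gives $|\det A|\le N^n$ and $\|A^{-1}\|\le N^n$.

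### Lifting

Choose $p_0$ uniformly among the first $2^{\lceil\log(4n\beta)\rceil}$ primes. These have $O(\beta)$ bits, and a sieve lists them within cost $O(n^2\beta^2)$. At most $n\beta$ primes divide $\det A$, so $p_0\nmid\det A$ with probability at least $3/4$.

Let $X$ be the least power of $p_0$ with $X\ge8N^2$, so $\log X=\Theta(\beta)$. Gaussian elimination, at cost $O(n^3\beta^2)$, either finds $C=A^{-1}\bmod X$ or shows that $p_0\mid\det A$. In the second case we report failure.

For an integer matrix or column $B$, let $Q=CB\bmod X$, with entries in $[0,X)$. Then $\rho(B)=(B-AQ)/X$ is integral, and
$$A^{-1}B=Q+X\,A^{-1}\rho(B).\tag{3}$$

**Lemma 7.** *At cost $O(n^3\beta^2\log n)$ one can find $B\in\mathbb Z^{n\times n}$ such that $\|A^{-1}B\|\le3$ and the columns of $A^{-1}B$ generate $\Gamma$.*

*Proof.* Compute $R_0=I$ and $R_{i+1}=\rho(R_i^2)$. Put $\varepsilon_i=X^{1-2^i}$, so that $\varepsilon_{i+1}=\varepsilon_i^2/X$, and define $D_i$ by $R_i=\varepsilon_iI+AD_i$. Then $D_0=0$ and
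$$D_{i+1}=(2\varepsilon_iD_i+D_iAD_i-Q_i)/X,$$
where $Q_i$ is integral and $\|Q_i\|<X$. By induction, $D_i/\varepsilon_i$ is integral. Also $\|D_i\|\le2$, because $(4+4N^2)/X+1\le2$. Hence $\|R_i\|\le1+2N$, and each step costs $O(n^3\beta^2)$.

Take $B=R_i$ with $i=\lceil\log(n+1)\rceil$, so that $\varepsilon_i\le N^{-n}$. Then $A^{-1}B=\varepsilon_iA^{-1}+D_i$ has norm at most 3. Multiplying it by the integer $1/\varepsilon_i$ gives $A^{-1}$ modulo 1, so its columns generate $\Gamma$. ∎

The next two lemmas have the following setting. We are given $B\in\mathbb Z^{n\times n}$ and an integer $q\le N^n$. The matrix $Y=A^{-1}B$, which is never formed, satisfies $\|Y\|\le2N^2$. Its columns generate a subgroup $K\subseteq\Gamma$ of exponent at most $q$. Put $\ell=\beta+\log q$, and note that $\ell=O(n\beta)$ and $\|B\|\le2N^3$.

**Lemma 8** (Dixon's method [4])**.** *For an integer column $c$ with entries of $O(\ell)$ bits, $Yc$ and $c^TY$ can be computed exactly at cost $O(n^2\beta\ell)$.*

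*Proof.* The entries sought have numerators and denominators of $O(\ell)$ bits, and the denominators are prime to $X$. Rational reconstruction [6, §5.10] recovers each entry at cost $O(\ell^2)$ from its residue modulo $X^\tau$, for a suitable $\tau=O(\ell/\beta)$. For $n$ entries this costs $O(n\ell^2)=O(n^2\beta\ell)$.

Applying (3) $\tau$ times, starting from the column $Bc$, gives $Yc\bmod X^\tau$. Each application costs $O(n^2\beta^2+n\beta\ell)=O(n^2\beta^2)$. The transposed procedure gives $c^TA^{-1}\bmod X^\tau$, which we then multiply by $B$. The products with $B$ cost $O(n^2\beta\ell)$. ∎

**Lemma 9.** *At cost $O(n^2\beta\ell\log n)$ one can find $w\in K$ and its order $s$ such that, with probability at least $1-1/(4n)$, $s$ is the exponent of $K$.*

*Proof.* Compute $t=\lceil\log n\rceil+5$ samples $Yc$, with the entries of the columns $c$ independent and uniform in $\{0,\dots,N^2-1\}$. The order of a sample is the lcm of its denominators.

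Let $e$ be the exponent of $K$, and let $p$ be a prime dividing $e$. For some column $y$ of $Y$, the element $(e/p)y$ has order $p$. Once the other coefficients are fixed, $(e/p)Yc$ vanishes in $\Gamma$ for at most one residue class modulo $p$ of the coefficient of $y$. So it vanishes with probability at most
$$\delta_p=\lceil N^2/p\rceil/N^2\le\min(1/2,\ 1/p+1/N^2).$$
At most $n\beta\le N^2$ primes divide $e$, so $\sum_p\delta_p^2\le\sum_p2/p^2+2/N^2<2$. Hence the lcm of the orders of the samples differs from $e$ with probability at most $\sum_p\delta_p^t\le2^{3-t}\le1/(4n)$.

It remains to merge two elements $w,w'$, of orders $s,s'$, into one of order $m=\operatorname{lcm}(s,s')$. Let $f$ be the largest divisor of $m$ prime to $m/s$. Then $w+fw'$ has order $m$, as we check at each prime $p\mid m$:

* If $p\nmid m/s$, the $p$-component of $w$ has full order, and $f$ kills that of $w'$.
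* If $p\mid m/s$, the $p$-component of $fw'$ has full order, and that of $w$ has smaller order.

To find $f$, start with $f=m$ and $d=m/s$. While $d>1$, set $f:=f/d$ and then $d:=\gcd(f,d)$. An iteration costs $O(\ell\log d)$ and the product of the values of $d$ divides $m$, so the total is $O(\ell^2)$. Finding a sample's order and merging it thus costs $O(n\ell^2)=O(n^2\beta\ell)$. ∎

### Splitting off the cyclic factors

Start with $B$ from Lemma 7 and $q=N^n$. Perform the following round $n$ times.

1. Obtain $w$ and $s$ from Lemma 9. Store $w$ as $m/s$, with an integer column $m\in[0,s)^n$. Record $(w,s)$ if $s>1$.
2. Find an integer row $u$ with entries in $[0,s)$ and $um\equiv1\pmod s$. It exists because $w$ has order $s$. Use Lemma 8 to compute the integer row $a=s\,uY\bmod s$.
3. Write $a=\sum_{0\le i<\lceil\log s\rceil}2^ia_i$, where the rows $a_i$ have entries 0 or 1. Set
$$B:=B-\sum_i\big(A\{2^iw\}\big)\,a_i,\qquad q:=s .$$

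Call a run *good* if $p_0\nmid\det A$ and every $s$ is the exponent of the current $K$.

**The groups in a good run.** Step 3 subtracts $\sum_i\{2^iw\}a_i$ from $Y$, and this matrix is congruent to $wa$ modulo 1. So the step applies to each column the endomorphism $y\mapsto y-(s\,uy)w$ of $K$. This map kills $w$ and changes every element by a multiple of $w$. It is therefore a projection with kernel $\mathbb Zw$, and
$$K=\mathbb Zw\oplus K_{\rm new}.$$
Since $s$ is the exponent of $K$, the rounds remove the invariant factors of $\Gamma$ in decreasing order. There are at most $n$ of them. So at the end $K=0$, and the product of the values of $s$ is $|\det A|$.

**Sizes and success probability.** A round increases $\|Y\|$ by at most $\lceil\log s\rceil$. As long as the run has been good, we therefore have
$$\|Y\|\le3+n(\beta+1)\le2N^2,$$
and $q$ bounds the exponent of $K$. So Lemmas 8 and 9 apply to the next round. The run is good with probability at least $1-\frac14-n\cdot\frac1{4n}=\frac12$.

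**Cost of a good run.** Finding $u$ takes $n$ extended gcds and a back substitution modulo $s$, at cost $O(n\ell^2)$. In Step 3, computing $Aw$ costs $O(n^2\beta\ell)$. After that, each $i$ costs $O(n^2\beta)$, by the recurrence
$$A\{2^{i+1}w\}=2A\{2^iw\}-A\lfloor2\{2^iw\}\rfloor,$$
in which $\lfloor2\{2^iw\}\rfloor$ has entries 0 or 1. A round therefore costs $O(n^2\beta\ell\log n)$. The values of $\ell$ sum to at most $2n\beta+\log|\det A|\le3n\beta$. The total is $O(n^3\beta^2\log n)$.

**Certification.** Report failure if the run exceeds this time bound, if a step cannot be carried out, or if some $a$ or $Aw$ is not integral. At the end, let $Y'$ be $CB\bmod X$ with entries in $(-X/2,X/2]$. Accept only if $AY'=B$ and the product of the recorded $s$ is at most $N^n$. These tests cost $O(n^3\beta^2)$.

A good run is accepted, because its final $Y$ is integral with $\|Y\|\le2N^2<X/2$, and so equals $Y'$.

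Now consider any accepted run, good or not. Each recorded $w$ lies in $\Gamma$, because $Aw$ is integral. Modulo 1, each round changed the columns of $Y$ only by multiples of its $w$. The final $Y=Y'$ is integral. Hence the recorded vectors generate the columns of the initial $Y$, and therefore all of $\Gamma$. This proves Proposition 2, and completes the proof of Theorem 1. ∎

## 4. Fast integer multiplication

The algorithm of Section 2 also gives the second bound of [1], and here Lemma 4 is not needed.

Assume pseudo-linear integer arithmetic. As in [1], we use [3, Theorems 4 and 19]: a Las Vegas algorithm produces the data of Proposition 2, with $s_1\mid\dots\mid s_r$, in $(n^3\beta)^{1+o(1)}$ bit operations.

Put $s_0=1$, $t_0=0$, and
$$t_k=\big(t_{k-1}\,s_k/s_{k-1}+x(k)\,y(k)\big)\bmod s_k .$$
Then $\langle x,y\rangle=t_r/s_r$, and step $k$ involves only numbers of $O(\log s_k)$ bits. So a bracket costs $L^{1+o(1)}$. A linear combination in $G$ has the same cost, if each multiplier is reduced modulo $s_r,s_{r-1},\dots,s_1$ in turn. So does an extended gcd.

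With $L=n\beta$, the $O(n^2)$ steps of the two passes cost $(n^3\beta)^{1+o(1)}$. This is the bound $(n^3\log\|A\|)^{1+o(1)}$ of [1], with $\log\|A\|$ read as at least 1.

## References

1. S. Birmpilis, G. Labahn, A. Storjohann. A cubic algorithm for computing the Hermite normal form of a nonsingular integer matrix. *ACM Trans. Algorithms* 19 (2023). arXiv:2209.10685.
2. S. Birmpilis, G. Labahn, A. Storjohann. A Las Vegas algorithm for computing the Smith form of a nonsingular integer matrix. *Proc. ISSAC* 2020.
3. S. Birmpilis, G. Labahn, A. Storjohann. A fast algorithm for computing the Smith normal form with multipliers for a nonsingular integer matrix. *J. Symbolic Comput.* 116 (2023). arXiv:2111.09949.
4. J. D. Dixon. Exact solution of linear equations using $p$-adic expansions. *Numer. Math.* 40 (1982).
5. W. Eberly, M. Giesbrecht, G. Villard. Computing the determinant and Smith form of an integer matrix. *Proc. FOCS* 2000.
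6. J. von zur Gathen, J. Gerhard. *Modern Computer Algebra*, 3rd ed. Cambridge University Press, 2013.
7. J. A. Howell. Spans in the module $(\mathbb Z_m)^s$. *Linear and Multilinear Algebra* 19 (1986).
8. R. Kannan, A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8 (1979).
9. G. Labahn, A. Storjohann. Computing bases in Hermite normal form of lattices of integer relations. arXiv:2605.07784 (2026).
10. C. Pauderis, A. Storjohann. Deterministic unimodularity certification. *Proc. ISSAC* 2012.
11. C. Pauderis, A. Storjohann. Computing the invariant structure of integer matrices: fast algorithms into practice. *Proc. ISSAC* 2013.
12. M. H. Payne, R. N. Hanek. Radian reduction for trigonometric functions. *ACM SIGNUM Newsletter* 18 (1983).
13. A. Storjohann. The shifted number system for fast linear algebra on integer matrices. *J. Complexity* 21 (2005).
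14. A. Storjohann. On the complexity of inverting integer and polynomial matrices. *Comput. Complexity* 24 (2015).
15. A. Storjohann, G. Labahn. Asymptotically fast computation of Hermite normal forms of integer matrices. *Proc. ISSAC* 1996.

*Further credit.* In Lemma 4, expanding one argument into digits follows [1, §10], and reading fractional parts from a stored expansion is the idea behind the argument reduction of [12]. Pass 2 is an instance of the sifting procedure of computational group theory, due to Sims.
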